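\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The dimension of limits of Finsler manifolds with lower Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a limit of reversible $n$-dimensional Finsler manifolds with weighted Ricci
curvature $\Ric_N\ge -K$ has Hausdorff dimension at most $\max\{n,\sqrt{(n-1)(N-1)}\}$, and that
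its measure is carried by a set of dimension at most $n$. No uniform convexity or smoothness of
the tangent norms is required. The general theory gives only the bound $N$ for both dimensions.
Among geodesically convex manifolds the new exponent is optimal for $N\le n+2$ and asymptotically
optimal as $N/n\to\infty$, where it is twice the dimension of the Riemannian Grushin examples.
As an application, a closed reversible Finsler $n$-manifold with almost nonnegative $\Ric_N$ has
first Betti number at most $n$.
\end{abstract}

\maketitle

\section{Introduction}

Finsler manifolds are the main supply of non-Riemannian spaces satisfying the curvature-dimension
condition of Sturm \cite{St} and of Lott and Villani \cite{LV}. Ohta \cite{O1} attached to an
$n$-dimensional Finsler manifold with a smooth measure a weighted Ricci curvature $\Ric_N$, where
$N\ge n$ is a real parameter, and showed that $\Ric_N\ge -K$ is equivalent to
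$\mathsf{CD}(-K,N)$. For reversible metrics the Bishop--Gromov inequality then has two
consequences:
\begin{itemize}
\item a sequence of such manifolds, with normalized measures, subconverges in the pointed
measured Gromov--Hausdorff sense;
\item a ball of radius $R$ contains at most $C(R/r)^N$ points at mutual distance at least $r$, so
every limit has Hausdorff dimension at most $N$.
\end{itemize}
These statements do not see $n$. A lower bound on $\Ric_n$ forces the $S$-curvature to vanish, so
$N>n$ is the usual case in Finsler geometry, and $N$ may be far larger than $n$.

For weighted Riemannian manifolds the role of $n$ is much better understood, thanks to the theory
initiated by Cheeger and Colding \cite{CC}:
\begin{itemize}
\item the measure of a limit is carried by a $k$-rectifiable set, for a single integer $k$
\cite{CN,MN,BS};
\item $k\le n$, because $k$ is lower semicontinuous \cite{Ki};
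\item the Hausdorff dimension can nevertheless exceed $n$. The weighted Grushin half-planes of Pan
and Wei \cite{PW}, studied further in \cite{DHPW}, have $n=2$ and Hausdorff dimension
$(1+\sqrt{N-1})/2$ for suitable large $N$.
\end{itemize}
The first two facts rest on the splitting theorem, which already fails for normed spaces.

This leaves the following question, which as far as we know has been open: how large can the
dimension of a limit of $n$-dimensional Finsler manifolds with $\Ric_N\ge -K$ be? In particular,
can it exceed $n$ on a set of positive measure?

The closest results we know outside the Riemannian setting are those of Magnabosco, Mondino and
Rossi \cite{MMR} and of Li \cite{Li}. The latter shows that an $\mathsf{MCP}(K,N)$ space whose
measure has finite upper $N$-density is $N$-rectifiable. They concern spaces whose dimension equals
the parameter $N$, and do not lower the bound $N$.

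In this paper we answer the second question negatively. We answer the first exactly when $N$ is
close to $n$, and up to a factor tending to $1$ when $N/n$ is large. The relevant number is
\[
\Lambda:=\sqrt{(n-1)(N-1)} .
\]
Note that $\Lambda\le n$ if and only if $N\le n+2+\frac1{n-1}$.

Let us describe the argument. Jacobi fields along a geodesic $\gamma$ are measured by the inner
product $g_{\dot\gamma}$, which has no uniform relation to the distance. We therefore work with
their determinants. A minimizing geodesic from $x$ to $y$ carries two volume densities, those of
the polar coordinates centered at $x$ and at $y$. The logarithmic derivative of their ratio does
not depend on the measure. It is the trace of the Hessian $D$ of the excess function of Abresch and
Gromoll \cite{AG}.

As in \cite{St,O1,CS}, the radial direction contributes a linear factor and is treated separately.
Thus $D$ is a matrix of size $n-1$, whereas the weighted Riccati inequality has parameter $N-1$.
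A Hardy inequality combines these two numbers into their geometric mean $\Lambda$. If the geodesic
can be prolonged beyond $x$, the $L^2$ bound on shape operators used by Colding and Naber
\cite{CN} restores the Euclidean exponent $n-1$ near $x$. An integration in polar coordinates
centered at $y$ then gives the volume estimates.

All manifolds below are smooth, reversible and geodesically convex. They need not be complete. Our
main result is the following.

\begin{theorem}[Theorem \ref{T:limit}]
Let $(X,d,m)$ be a limit of $n$-dimensional weighted Finsler manifolds with $\Ric_N\ge -K$. Then
\[
\dim_{\Haus}X\le\max\{n,\Lambda\},
\]
and $m$ is concentrated on a set of $\sigma$-finite $\Haus^n$ measure.
\end{theorem}

It follows from a packing estimate on the manifolds themselves (Corollary \ref{C:packing}). The
number $n$ obviously cannot be lowered, and $\Lambda$ is asymptotically optimal.

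\begin{theorem}[Theorem \ref{T:sharp}]
There is an absolute constant $C_0$ such that, if $N-1\ge C_0(n-1)$, some $n$-dimensional weighted
Finsler manifold with $\Ric_N\ge0$ has a completion of Hausdorff dimension at least
\[
\Big(1-C_0\Big(\frac{n-1}{N-1}\Big)^{1/4}\Big)\Lambda .
\]
\end{theorem}

We also obtain Gromov's Betti number estimate \cite{Gr} with the sharp constant. The
Bishop--Gromov inequality gives only $b_1\le N$ here, and the bound $n$ was known for Berwald
metrics with $\Ric_N\ge0$ \cite[Theorem 5.6]{O2}.

\begin{theorem}[Theorem \ref{T:betti}]
A closed $n$-dimensional weighted Finsler manifold with $\Ric_N\ge-K$ and
$K\,\mathrm{diam}^2\le\ve(n,N)$ has $b_1\le n$.
\end{theorem}

A final section lists what remains undecided.

\section{Preliminaries}\label{S:prelim}

The facts recalled here can be found in \cite{Sh,O3}. We fix $n\ge2$, $N\in(n,\infty)$ and
$K\ge0$. Nothing is lost by excluding $N=n$, since $\Ric_N\ge\Ric_n$.

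\subsection{Weighted Finsler manifolds}

A Finsler metric $F$ is always smooth off the zero section, strongly convex and reversible. For
$v\neq0$ we write $g_v$ for the Hessian of $F^2/2$ at $v$. The distance is $d$, and $B_r(x)$ is the
open ball.

\begin{definition}
A \emph{weighted Finsler manifold} $(M,F,m)$ is a connected Finsler manifold in which any two
points are joined by a minimizing geodesic, together with a smooth positive measure $m$.
\end{definition}

Complete manifolds are included, by the Hopf--Rinow theorem.

Let $\gamma$ be a unit speed geodesic. Define $\psi$ along $\gamma$ by
$m=e^{-\psi}\mathrm{vol}_{g_{\dot\gamma}}$. In a parallel $g_{\dot\gamma}$-orthonormal frame of
$\dot\gamma^\perp$ the Jacobi equation reads $Y''+\Rm Y=0$, where $\Rm$ is a symmetric matrix of
size $n-1$. By definition,
\begin{equation}\label{E:ric}
\Ric_N(\dot\gamma):=\tr\Rm+\psi''-\frac{\psi'^2}{N-n},
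\end{equation}
and $\Ric_N\ge-K$ means that this quantity is at least $-K$ along every unit speed geodesic.
Reversing $\gamma$ changes neither $g_{\dot\gamma}$, nor $\psi$, nor the Jacobi equation.

\subsection{The Riccati equation}

Let $Y_{s_0}$ be the matrix solution of the Jacobi equation with $Y_{s_0}(s_0)=0$ and
$Y'_{s_0}(s_0)=I$. If $\gamma$ is minimizing on an interval containing $s_0$ and $s\neq s_0$, and
one of these two times is interior, then $Y_{s_0}(s)$ is invertible. The matrix
$S_{s_0}:=Y'_{s_0}Y_{s_0}^{-1}$ is symmetric and satisfies
\begin{equation}\label{E:riccati}
S_{s_0}'+S_{s_0}^2+\Rm=0,\qquad S_{s_0}(s)=\frac{I}{s-s_0}+O(|s-s_0|).
\end{equation}
We write $|S|$ for the Hilbert--Schmidt norm. For every symmetric matrix $S$ of size $n-1$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{E:cs}
\frac{(\tr S-\psi')^2}{N-1}\le\frac{(\tr S)^2}{n-1}+\frac{\psi'^2}{N-n}
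\le |S|^2+\frac{\psi'^2}{N-n}.
\end{equation}

\section{Polar coordinates}\label{S:polar}

In Sections \ref{S:polar}--\ref{S:global}, $(M,F,m)$ is an $n$-dimensional weighted Finsler
manifold with $\Ric_N\ge-K$, and $B:=B_R(p)$ is a fixed ball. Positive constants $c,C$ may change
from line to line. They depend only on $n$, $N$ and an upper bound for $KR^2$.

For $y\in M$ and a unit vector $\theta\in T_yM$, let $\ell_y(\theta)$ be the supremum of the $s$
for which $\exp_y(s\theta)$ is defined and lies at distance $s$ from $y$. The map
$(\theta,s)\mapsto\exp_y(s\theta)$ is injective and nonsingular on $\{0<s<\ell_y(\theta)\}$. Call
its image $U_y$. Every point of $M\setminus U_y$ other than $y$ has the form
$\exp_y(\ell_y(\theta)\theta)$, so $U_y$ has full measure. Fix a smooth positive measure $d\theta$
on the unit sphere. On $U_y$ we have
\begin{equation}\label{E:polar}
m=j_y(\theta,s)\,ds\,d\theta,\qquad j_y(\theta,s)=\mathrm{const}(\theta)\,e^{-\psi(s)}\det Y_0(s),
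\end{equation}
where $\psi$ and $Y_0$ refer to the geodesic $s\mapsto\exp_y(s\theta)$.

By \eqref{E:ric}--\eqref{E:cs}, the function $u=j_y(\theta,\cdot)^{1/(N-1)}$ satisfies
$u''\le Ku/(N-1)$. This yields the usual Bishop--Gromov inequalities \cite{O1}:
\begin{align}
j_y(\theta,s')&\le C(s'/s)^{N-1}j_y(\theta,s)
&&\text{for } 0<s\le s'<\min\{\ell_y(\theta),20R\},\label{E:BG}\\
m(B_{2r}(y))&\le C\,m(B_r(y))<\infty&&\text{for } 0<r\le10R.\label{E:doubling}
\end{align}

Call a pair $(x,y)\in B\times B$ \emph{regular} if $y\in U_x$ and $x\in U_y$. Almost every pair is
regular. For a regular pair put $\ell:=d(x,y)<2R$, and write $y=\exp_x(\ell\zeta)$ and
$x=\exp_y(\ell\theta)$. We define three Borel functions of $(x,y)$:
\[
J_\tau:=\tau\,\frac{j_x(\zeta,\tau\ell)}{j_x(\zeta,\ell)},\qquad
Q:=\frac{j_y(\theta,\ell/2)}{j_y(\theta,\ell)},\qquad
\eta:=\min\Big\{\frac12,\ \frac{\ell_y(\theta)}{\ell}-1\Big\},
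\]
where $0<\tau\le1/2$. The number $\eta>0$ measures how far the geodesic from $y$ remains
minimizing after it has passed $x$. By \eqref{E:BG}, $Q\ge c$.

\begin{lemma}\label{L:contract}
For almost every $x\in B$ and all $\tau\in(0,1/2]$,
\[
m(B_{2\tau R}(x))\ge\int_BJ_\tau(x,y)\,m(dy).
\]
\end{lemma}

\begin{proof}
The map $\exp_x(s\zeta)\mapsto\exp_x(\tau s\zeta)$ is injective on $U_x$ and sends $B\cap U_x$ into
$B_{2\tau R}(x)$. By \eqref{E:polar} its Jacobian with respect to $m$ is $J_\tau$.
\end{proof}

\begin{lemma}\label{L:integrate}
Let $\chi:(0,1/2]\to[0,\infty)$ be nonincreasing. For almost every $y\in B$,
\[
\int_BQ(x,y)\,\chi(\eta(x,y))\,m(dx)\le C\,m(B)\int_0^{1/2}\chi(\eta)\,d\eta .
\]
\end{lemma}

\begin{proof}
We use polar coordinates centered at $y$. Fix $\theta$, and write $j=j_y(\theta,\cdot)$ and
$b=\min\{\ell_y(\theta),3R\}$. For $\ell<\min\{\ell_y(\theta),2R\}$ we have
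$\eta=\min\{1/2,\,b/\ell-1\}$. The contribution of the direction $\theta$ is therefore at most
\[
\chi(1/2)\int_0^{2b/3}j(\ell/2)\,d\ell+\int_{2b/3}^bj(\ell/2)\,\chi(b/\ell-1)\,d\ell .
\]
The first term is at most $4\int_0^{1/2}\chi\cdot\int_0^bj$.

In the second term, \eqref{E:BG} gives $j(\ell/2)\le Cj(s)$ for every $s\in[b/6,b/3]$. Hence
$j(\ell/2)\le Cb^{-1}\int_0^bj$. The substitution $\eta=b/\ell-1$ has $|d\ell|\le b\,d\eta$, so this
term is at most $C\int_0^{1/2}\chi\cdot\int_0^bj$.

Finally, $\int\!\int_0^bj\,ds\,d\theta=m(B_{3R}(y))\le C\,m(B)$ by \eqref{E:doubling}.
\end{proof}

\section{The transversal estimate}\label{S:transversal}

We begin with the Hardy inequality associated with a Riccati inequality.

\begin{lemma}\label{L:hardy}
Let $h$ be $C^1$ and $w$ continuous on an open interval. Suppose that $h'+h^2/\nu+w\le K$, where
$\nu>0$. Then, for every compactly supported Lipschitz function $\varphi$,
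\[
\int w\varphi^2\le\nu\int\varphi'^2+K\int\varphi^2 .
\]
\end{lemma}

\begin{proof}
Multiply by $\varphi^2$, integrate by parts, and use
$2h\varphi\varphi'-h^2\varphi^2/\nu\le\nu\varphi'^2$.
\end{proof}

Put $\alpha:=\Lambda-(n-1)>0$.

\begin{theorem}\label{T:transversal}
Let $\ell\le2R$ and $\eta\in(0,1/2]$, and let $\gamma:(-\eta\ell,\ell]\to M$ be a minimizing unit
speed geodesic. Put $D:=S_0-S_\ell$ on $(0,\ell)$. Then, for every $\tau\in(0,1/2]$,
\begin{equation}\label{E:transversal}
\int_{\tau\ell}^{\ell/2}\tr D\,ds\le(n-1)\log\frac1\tau+\alpha\log\frac1{\max\{\tau,\eta\}}+C .
\end{equation}
\end{theorem}

\begin{proof}
The left-hand side is invariant under scaling of the metric. So we may assume $\ell=1$, at the cost
of replacing $K$ by $K\ell^2\le4KR^2$. Put
\[
\delta:=\tr D,\qquad \Sigma:=\tfrac12(S_0+S_1),\qquad \sigma:=\max\{\tau,\eta\}.
\]

{\it Step 1.} By \eqref{E:riccati},
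\begin{equation}\label{E:system}
\Sigma'=-\Sigma^2-\tfrac14D^2-\Rm,\qquad D'=-\Sigma D-D\Sigma .
\end{equation}
If $U$ is an invertible solution of $U'=\Sigma U$, the second equation shows that $U^{T}DU$ is
constant. Near $0$ the matrix $S_1$ is bounded and $S_0\sim I/s$. Hence $D$ is positive definite on
all of $(0,1)$, and $\delta(s)\to\infty$ as $s\to0$.

{\it Step 2.} We estimate the integral over $[\sigma,1/2]$. Let $h:=\tr\Sigma-\psi'$. By
\eqref{E:system} and \eqref{E:ric},
\[
h'\le-|\Sigma|^2-\frac{\psi'^2}{N-n}-\frac{|D|^2}4+K .
\]
Using \eqref{E:cs} and $|D|^2\ge\delta^2/(n-1)$, we obtain
\[
h'+\frac{h^2}{N-1}+\frac{\delta^2}{4(n-1)}\le K\qquad\text{on }(0,1).
\]
Let $\varphi(s)=\sqrt s$ on $[\sigma,1/2]$. Extend it affinely to $[\sigma/2,\sigma]$ and to
$[1/2,3/4]$ so that it vanishes at $\sigma/2$ and at $3/4$, and by zero elsewhere. Then
$\int\varphi'^2=\frac14\log\frac1{2\sigma}+4$, and Lemma \ref{L:hardy} gives
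\[
\int_\sigma^{1/2}s\,\delta^2\,ds\le\Lambda^2\log\frac1{2\sigma}+C .
\]
Since $2\delta\le s\delta^2/\Lambda+\Lambda/s$, it follows that
\begin{equation}\label{E:far}
\int_\sigma^{1/2}\delta\,ds\le\Lambda\log\frac1\sigma+C .
\end{equation}
This proves \eqref{E:transversal} when $\tau\ge\eta$.

{\it Step 3.} Suppose $\tau<\eta$. The matrix $S:=S_1$ is defined on $(-\eta,1)$. By
\eqref{E:ric}--\eqref{E:cs}, the function $\tilde h:=\tr S-\psi'$ satisfies there
\[
\tilde h'+\frac{\tilde h^2}{2(N-1)}+\frac{|S|^2}{2}\le K .
\]
Apply Lemma \ref{L:hardy} to the piecewise affine function that equals $1$ on $[0,\eta]$ and
vanishes outside $(-\eta/2,3\eta/2)$. This gives $\int_0^\eta|S|^2\le C/\eta$. Therefore
\[
G(s):=2\int_0^s|S|\le C\sqrt{s/\eta}\qquad\text{for }0\le s\le\eta .
\]
Now $D'=-D^2-SD-DS$, and $|D|\le\delta$ because $D$ is positive. Hence
\[
\delta'\le-\frac{\delta^2}{n-1}+2|S|\,\delta,\qquad\text{and so}\qquad
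\Big(\frac{e^G}{\delta}\Big)'\ge\frac{e^G}{n-1}\ge\frac1{n-1}.
\]
Integrating from $0$, we find
\[
\delta(s)\le\frac{(n-1)e^{G(s)}}{s}\le\frac{n-1}s+\frac C{\sqrt{s\eta}}
\qquad\text{for }0<s\le\eta .
\]
Thus $\int_\tau^\eta\delta\le(n-1)\log(\eta/\tau)+C$. Adding \eqref{E:far}, where now
$\sigma=\eta$, we obtain \eqref{E:transversal}.
\end{proof}

\section{Global volume estimates}\label{S:global}

\begin{proposition}\label{P:jacobian}
For every regular pair and every $\tau\in(0,1/2]$,
\[
J_\tau\ge c\,\tau^n\,\frac{\max\{\tau,\eta\}^{\alpha}}{Q}.
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be the unit speed minimizing geodesic with $\gamma(0)=x$ and $\gamma(\ell)=y$. It
remains minimizing on $(-\eta\ell,\ell]$. By \eqref{E:polar} and reversibility, $j_x(\zeta,s)$ and
$j_y(\theta,\ell-s)$ are constant multiples of $e^{-\psi}\det Y_0$ and $e^{-\psi}|\det Y_\ell|$.
The weight cancels in their ratio, whose logarithmic derivative is $\tr D$. Consequently
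\[
\frac{j_x(\zeta,\tau\ell)}{j_x(\zeta,\ell/2)}
=\frac{j_y(\theta,(1-\tau)\ell)}{j_y(\theta,\ell/2)}
\exp\Big(-\int_{\tau\ell}^{\ell/2}\tr D\,ds\Big).
\]
By \eqref{E:BG} we have $j_x(\zeta,\ell)\le Cj_x(\zeta,\ell/2)$ and
$j_y(\theta,\ell)\le Cj_y(\theta,(1-\tau)\ell)$. The claim now follows from Theorem
\ref{T:transversal}.
\end{proof}

For $T\ge1$ define
\[
\Phi(T):=\begin{cases}
T^n&\text{if }\Lambda<n,\\
T^n\log(2T)&\text{if }\Lambda=n,\\
T^\Lambda&\text{if }\Lambda>n.
\end{cases}
\]
For $x\in B$ put
\[
\Theta(x):=\sup_{0<r\le R}\Big(\frac rR\Big)^n\frac{m(B)}{m(B_r(x))}.
\]

\begin{theorem}\label{T:volume}
Let $\kappa:=\min\{1,1/(2\alpha)\}$. Then
\begin{align}
\int_B\frac{m(dx)}{m(B_r(x))}&\le C\,\Phi(R/r)\qquad\text{for }0<r\le R,\label{E:mean}\\
\int_B\Theta^\kappa\,dm&\le C\,m(B).\label{E:maximal}
\end{align}
\end{theorem}

\begin{proof}
Write $r=2\tau R$.

{\it Step 1.} Lemma \ref{L:contract}, Jensen's inequality and Proposition \ref{P:jacobian} give,
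for almost every $x\in B$,
\[
\frac1{m(B_r(x))}\le\frac1{m(B)^2}\int_B\frac{m(dy)}{J_\tau}
\le\frac{C\tau^{-n}}{m(B)^2}\int_BQ\,\max\{\tau,\eta\}^{-\alpha}\,m(dy).
\]
Integrate in $x$, exchange the order of integration, and apply Lemma \ref{L:integrate}. The
left-hand side of \eqref{E:mean} is then at most
\[
C\tau^{-n}\int_0^{1/2}\max\{\tau,\eta\}^{-\alpha}\,d\eta .
\]
The last integral is bounded by $C$, by $C\log(1/\tau)$ or by $C\tau^{1-\alpha}$, according as
$\alpha<1$, $\alpha=1$ or $\alpha>1$. Since $\alpha-1=\Lambda-n$, this proves \eqref{E:mean}.

{\it Step 2.} Lemma \ref{L:contract} and Proposition \ref{P:jacobian} also give, for almost every
$x\in B$ and all $r\le R$,
\[
m(B_r(x))\ge c\,\Big(\frac rR\Big)^n\int_B\frac{\eta^\alpha}{Q}\,m(dy).
\]
The integral does not depend on $r$. By Jensen's inequality,
\[
\Theta(x)^\kappa\le\frac C{m(B)}\int_BQ^\kappa\eta^{-\kappa\alpha}\,m(dy)
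\le\frac C{m(B)}\int_BQ\,\eta^{-1/2}\,m(dy),
\]
where we used $Q\ge c$, $\kappa\le1$ and $\kappa\alpha\le1/2$. Integrating in $x$ and applying
Lemma \ref{L:integrate} with $\chi(\eta)=\eta^{-1/2}$, we obtain \eqref{E:maximal}.
\end{proof}

\begin{corollary}[Packing]\label{C:packing}
For $0<r\le R$, the ball $B_R(p)$ contains at most $C\,\Phi(R/r)$ points at mutual distance at
least $r$.
\end{corollary}

\begin{proof}
Let $x_1,\dots,x_k$ be such points. The balls $B_{r/2}(x_i)$ are disjoint and contained in
$B_{2R}(p)$. For $x\in B_{r/2}(x_i)$, \eqref{E:doubling} gives
$m(B_r(x))\le C\,m(B_{r/2}(x_i))$. Hence
\[
k\le C\int_{B_{2R}(p)}\frac{m(dx)}{m(B_r(x))},
\]
and we apply \eqref{E:mean} to the ball $B_{2R}(p)$.
\end{proof}

\section{From manifolds to limit spaces}\label{S:limits}

Let $(M_i,F_i,m_i)$ be $n$-dimensional weighted Finsler manifolds with $\Ric_N\ge-K$, and let
$p_i\in M_i$. Normalize the measures by $m_i(B_1(p_i))=1$. By \eqref{E:doubling}, a subsequence of
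the completions converges in the pointed measured Gromov--Hausdorff sense to a proper space
$(X,d,m,p)$. This is what we mean by a \emph{limit}. We realize the convergence inside a common
proper metric space.

\begin{theorem}\label{T:limit}
Every limit $(X,d,m,p)$ has the following properties.
\begin{itemize}
\item[(i)] $\dim_{\Haus}X\le\max\{n,\Lambda\}$. If $\Lambda<n$, then $\Haus^n$ is finite on bounded
sets.
\item[(ii)] $\liminf_{r\to0}r^{-n}m(B_r(x))>0$ for $m$-a.e.\ $x$, and $m$ is concentrated on a
countable union of compact sets of finite $\Haus^n$ measure.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1.} Points of $B_R(p)$ at mutual distance at least $r$ are limits of points of
$B_R(p_i)$ at mutual distance at least $r/2$. By Corollary \ref{C:packing}, $B_R(p)$ is therefore
covered by $C\,\Phi(R/r)$ balls of radius $r$. This gives (i).

{\it Step 2.} Fix $R\ge1$ with $m(\{d(p,\cdot)=R\})=0$, and allow constants to depend on $R$. Then
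$1\le m_i(B_R(p_i))\le C$ and $m_i(B_R(p_i))\to m(\bar B_R(p))$. Let $\Theta_i$ be the function
$\Theta$ of the ball $B_R(p_i)$. For $L\in\mathbb N$ put $G_i:=\{\Theta_i\le L\}$. By
\eqref{E:maximal},
\[
m_i(B_R(p_i)\setminus G_i)\le CL^{-\kappa}.
\]
Let $G\subset\bar B_R(p)$ be the compact set of all subsequential limits of points $x_i\in G_i$.
Every neighborhood of $G$ contains $G_i$ for large $i$. Hence $m(G)\ge\limsup_im_i(G_i)$, and
\begin{equation}\label{E:G}
m(\bar B_R(p)\setminus G)\le CL^{-\kappa}.
\end{equation}
The definition of $\Theta_i$ and the weak convergence of the measures give
\[
m(\bar B_r(x))\ge L^{-1}(r/R)^n\qquad\text{for }x\in G,\ 0<r\le R .
\]
So there are at most $CLr^{-n}$ disjoint closed balls of radius $r$ with centers in $G$, and
$\Haus^n(G)<\infty$. Letting $L\to\infty$ in \eqref{E:G}, and then $R\to\infty$, we obtain (ii).
\end{proof}

In particular, if $m$ is absolutely continuous with respect to $\Haus^k$ on a set of positive
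measure, then $k\le n$. For instance, no normed space of dimension greater than $n$, with its
Lebesgue measure, is a limit, however large $N$ is.

The next proof is Gromov's \cite{Gr}, with \eqref{E:maximal} in place of the Bishop--Gromov
inequality.

\begin{theorem}\label{T:betti}
There is $\ve=\ve(n,N)>0$ with the following property. If $(M,F,m)$ is a closed $n$-dimensional
weighted Finsler manifold of diameter $\Delta$, with $\Ric_N\ge-K$ and $K\Delta^2\le\ve$, then
$b_1(M)\le n$.
\end{theorem}

\begin{proof}
Suppose $b_1(M)\ge n+1$. Let $\hat M$ be the covering with deck group
$\Gamma=H_1(M;\Z)/\text{torsion}$, endowed with the lifted metric and measure. Fix $p\in\hat M$ and
put $\|g\|:=d(p,gp)$. Every point of $\hat M$ is within distance $\Delta$ of the orbit of $p$. Hence
$\Gamma$ is generated by its finitely many elements of norm at most $3\Delta$. Choose linearly
independent $e_1,\dots,e_{n+1}$ among them.

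{\it Step 1.} We construct $g_1,\dots,g_{n+1}$ inductively, writing
$\Gamma_k:=\Z g_1+\dots+\Z g_k$ and $\Gamma_0:=\{0\}$. Among the elements of
$\Gamma_{k-1}+\Z e_k$ of norm at most $3\Delta$, let $g_k$ be one whose coefficient of $e_k$ is
largest. This coefficient is positive, so the $g_k$ are linearly independent.

Every $h\in\Gamma_k\setminus\Gamma_{k-1}$ has $\|h\|>\Delta$. Indeed, otherwise one of $\pm2h$
would contradict the choice of $g_k$. Thus the balls $B_{\Delta/2}(gp)$, $g\in\Gamma_{n+1}$, are
disjoint.

{\it Step 2.} Let $L\in\mathbb N$ and $R:=3(n+1)L\Delta$. Considering the elements $\sum l_kg_k$
with $0\le l_k<L$, we get
\[
m(B_R(p))\ge L^{n+1}m(B_{\Delta/2}(p)).
\]
Suppose $KR^2\le1$. By \eqref{E:maximal} some $x\in B_R(p)$ has $\Theta(x)\le C$, where $C$ depends
only on $n$ and $N$. A translate of $B_\Delta(x)$ lies in $B_{2\Delta}(p)$, so
\[
m(B_R(p))\le CL^nm(B_\Delta(x))\le CL^nm(B_{2\Delta}(p))\le CL^nm(B_{\Delta/2}(p)).
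\]
Hence $L\le C$. Choosing $L>C$ and $\ve:=(3(n+1)L)^{-2}$, we reach a contradiction.
\end{proof}

\section{Sharpness of the exponent}\label{S:sharp}

The examples are obtained from the weighted Grushin half-spaces of \cite{PW,DHPW} by changing the
tangent norms. The Riemannian ones correspond to $q=2$ below, and their boundary has dimension
$(n-1+\Lambda)/2$. We let $q$ approach $1$.

\begin{theorem}\label{T:sharp}
There is an absolute constant $C_0$ with the following property. If $N-1\ge C_0(n-1)$, there is an
$n$-dimensional weighted Finsler manifold with $\Ric_N\ge0$ whose completion has Hausdorff
dimension at least $\big(1-C_0(\frac{n-1}{N-1})^{1/4}\big)\Lambda$.
\end{theorem}

\begin{proof}
Define $a$ and $\beta$ by
\[
1+a=\sqrt{\frac{N-1}{n-1}},\qquad \beta=\frac{(n-1)a(a+1)}2 .
\]
Then $\Lambda=(n-1)(1+a)$ and $N-n=(n-1)a(a+2)$. We assume $a\ge2$. Let $q=1+\ve$, where
$\ve\in(0,1]$ will be chosen in Step 3, and put
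\[
h(\xi):=(1+|\xi|^2)^{q/2}-1,\qquad \xi\in\R^{n-1}.
\]
On $M=(0,\infty)\times\R^{n-1}$, with coordinates $(t,y)$, take $m=t^\beta\,dt\,dy$. Let $F$ be the
metric whose unit covectors $\sigma\,dt+\xi\cdot dy$ are given by
\[
E:=\sigma^2+t^ah(\xi)=1 .
\]
The function $E$ is smooth and even in $(\sigma,\xi)$, vanishes at the origin, and has positive
definite Hessian. So $F$ is a reversible Finsler metric.

{\it Step 1: the distance.} Since $h(\xi)\le|\xi|^q$, we have
\begin{equation}\label{E:speed}
F(\partial_t)=1,\qquad |\dot t|\le F(\dot t,\dot y),\qquad |\dot y|\le t^{a/q}F(\dot t,\dot y).
\end{equation}
The dual unit ball is symmetric in $\sigma$ and shrinks as $t$ grows. Hence replacing $t$ by
$\max\{t,t_0\}$ does not lengthen curves. By \eqref{E:speed}, closed bounded subsets of
$\{t\ge t_0\}$ are compact. Therefore any two points of $M$ are joined by a minimizing geodesic.

As $t\to0$, the point $(t,y)$ converges to a point $\bar y$ of the completion. A curve of length $L$
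starting at height $t$ stays at height at most $t+L$. So \eqref{E:speed} gives
$|y-y'|\le d(\bar y,\bar y')^{1+a/q}$. The completion thus has Hausdorff dimension at least
\begin{equation}\label{E:dimension}
(n-1)(1+a/q)\ge(1-\ve)\Lambda .
\end{equation}

{\it Step 2: the curvature.} By reversibility and continuity, it suffices to prove $\Ric_N\ge0$ at
the unit vectors dual to covectors with $\sigma>0$ and $\xi\neq0$. Fix $\xi$. After a rotation,
$\xi=(r,0,\dots,0)$ with $r>0$. Let $h',h''$ denote the radial derivatives of $h$ at $\xi$, and put
\[
k:=\frac{rh'}h,\qquad \mu:=\frac{h'^2}{2hh''}.
\]
With $X=1+r^2$ we have $X^{q/2}-1\le X^{q/2-1}(X-1)\le\frac2q(X^{q/2}-1)$. Moreover
$rh''/h'=(1+\ve r^2)/(1+r^2)\in[\ve,1]$. It follows that
\begin{equation}\label{E:kmu}
1+\ve\le k\le2,\qquad \tfrac12\le\mu\le\tfrac1\ve .
\end{equation}

We work in the region where $u:=t^ah(\xi)<1$. Set
\[
\sigma:=\sqrt{1-u},\qquad \rho:=2\sigma^2+t^arh'=2-(2-k)u\in[1,2].
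\]
The function $f=ry_1+\int\sigma\,dt$ has unit differential, and its gradient is
\[
V=\frac{2\sigma\,\partial_t+t^ah'\,\partial_{y_1}}{\rho}.
\]
The integral curves of $V$ are geodesics, and the Ricci curvatures of $F$ and of the Riemannian
metric $g_V$ in the direction $V$ agree \cite{Sh}. Let $A$ be the shape operator of the level sets
of $f$ for $g_V$. Let $\lambda=\tr A-\psi'$ be the divergence of $V$ with respect to $m$. The
Riccati equation and \eqref{E:ric} give
\begin{equation}\label{E:bochner}
\Ric_N(V)=-V\lambda-|A|^2-\frac{(\lambda-\tr A)^2}{N-n}.
\end{equation}

The functions $z_1=y_1-\int\frac{t^ah'}{2\sigma}\,dt$ and $z_i=y_i$, for $2\le i\le n-1$, are
constant along $V$. So the covectors $dz_i$ span the tangent space at $df$ of the dual unit sphere.
On that space the dual of $g_V$ equals $\rho^{-1}$ times the Hessian of $E$ in $(\sigma,\xi)$.
Therefore $g_V=df^2+\sum_idz_i^2/w_i$, where
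\[
w_1=\frac1\rho\Big(t^ah''+\frac{t^{2a}h'^2}{2\sigma^2}\Big)
=\frac{t^ah''\,(1+(\mu-1)u)}{(1-u)\rho},
\qquad w_i=\frac{t^ah'}{r\rho}\quad(i\ge2).
\]
The eigenvalues of $A$ are $A_i=-\frac12V\log w_i$.

Write $v:=Vt=2\sigma/\rho$ and $\partial:=u\,d/du$. On functions of $t$ we have $tV=av\,\partial$.
Using $1-u=v^2\rho^2/4$, we find
\[
t\lambda=\beta v+a\,\partial v,\qquad
tA_1=a\,\partial v-\frac{av}2P_1,\qquad
tA_i=-\frac{av}2P_i\quad(i\ge2),
\]
where
\[
P_1=1+\frac{(\mu-1)u}{1+(\mu-1)u}+\frac{3(2-k)u}\rho,\qquad
P_i=1+\frac{(2-k)u}\rho\quad(i\ge2).
\]
Also $t^2V\lambda=v\,(a\partial-1)(t\lambda)$. Put $Z:=v^2=4(1-u)/\rho^2\in[0,1]$. Substituting in
\eqref{E:bochner}, we obtain
\begin{equation}\label{E:curvature}
t^2\Ric_N(V)=ZW-\frac{(\beta-1)a}2\,\partial Z+\frac{a^2}2\big(P_1\,\partial Z-\partial^2Z\big),
\end{equation}
with
\[
W:=\beta-\frac{a^2}4\sum_iP_i^2-\frac1{N-n}\Big(\beta+\frac a2\sum_iP_i\Big)^2 .
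\]

{\it Step 3: the choice of $\ve$.} By the definition of $a$ and $\beta$, the expression $W$ vanishes
if all the $P_i$ equal $1$. By \eqref{E:kmu} we have $0\le P_i\le5$ and $|P_i-1|\le4u/\ve$. Since
$2\beta+3(n-1)a\le2(N-n)$, this gives
\[
|W|\le\frac{6(n-1)a^2u}\ve+\frac{4(n-1)au}\ve\le\frac{10(n-1)a^2u}\ve .
\]
Next,
\[
-\partial Z=\frac{4u\,\big(2(k-1)+(2-k)u\big)}{\rho^3}\ge\ve u .
\]
The quotients $\partial Z/u$ and $\partial^2Z/u$ are smooth functions of
$(u,k)\in[0,1]\times[1,2]$, so they are bounded by an absolute constant. Finally,
$\beta-1\ge(n-1)a^2/2$. Thus \eqref{E:curvature} yields
\[
t^2\Ric_N(V)\ge(n-1)a^2u\Big(\frac{a\ve}4-\frac{C_1}\ve\Big)
\]
for an absolute constant $C_1\ge1$.

If $a\ge4C_1$, we may take $\ve=2\sqrt{C_1/a}$, and then $\Ric_N\ge0$. Since
$\ve\le2\sqrt{2C_1}\,\big(\frac{n-1}{N-1}\big)^{1/4}$, the theorem follows from
\eqref{E:dimension}.
\end{proof}

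\section*{Outlook}

Let $d(n,N)$ be the supremum of the Hausdorff dimensions of limits, in the sense of Section
\ref{S:limits}. We have shown that $d(n,N)=n$ for $N\le n+2+\frac1{n-1}$, and that
$d(n,N)/\Lambda\to1$ as $N/n\to\infty$. We have also shown that the dimension of the limit measure
never exceeds $n$. Three points are not settled here.
\begin{itemize}
\item For a fixed $N>n+2+\frac1{n-1}$, we do not know the exact value of $d(n,N)$.
\item The manifolds of Theorem \ref{T:sharp} are geodesically convex but incomplete. The upper
bounds hold for complete manifolds, but we do not know whether $\Lambda$ is asymptotically optimal
among them.
\item Theorem \ref{T:limit} bounds the dimension of the limit measure. It does not show that this
dimension is an integer, or that the limit is rectifiable.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AG} U.~Abresch and D.~Gromoll, \emph{On complete manifolds with nonnegative Ricci
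curvature}, J. Amer. Math. Soc. \textbf{3} (1990), 355--374.

\bibitem{BS} E.~Bru\`e and D.~Semola, \emph{Constancy of the dimension for $\mathsf{RCD}(K,N)$
spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020), 1141--1204.

\bibitem{CS} F.~Cavalletti and K.-T.~Sturm, \emph{Local curvature-dimension condition implies
measure-contraction property}, J. Funct. Anal. \textbf{262} (2012), 5110--5127.

\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature
bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem{CN} T.~H.~Colding and A.~Naber, \emph{Sharp H\"older continuity of tangent cones for
spaces with a lower Ricci curvature bound and applications}, Ann. of Math. \textbf{176} (2012),
1173--1229.

\bibitem{DHPW} X.~Dai, S.~Honda, J.~Pan and G.~Wei, \emph{Singular Weyl's law with Ricci curvature
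bounded below}, arXiv:2208.13962.

\bibitem{Gr} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces},
Birkh\"auser, 1999.

\bibitem{Ki} Y.~Kitabeppu, \emph{A sufficient condition to a regular set being of positive measure
on $\mathsf{RCD}$ spaces}, Potential Anal. \textbf{51} (2019), 179--196.

\bibitem{Li} S.~Li, \emph{The measure contraction property and rectifiability}, arXiv:2610.39083.

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal
transport}, Ann. of Math. \textbf{169} (2009), 903--991.

\bibitem{MMR} M.~Magnabosco, A.~Mondino and T.~Rossi, \emph{On the rectifiability of
$\mathsf{CD}(K,N)$ and $\mathsf{MCP}(K,N)$ spaces with unique tangents}, preprint, 2025.

\bibitem{MN} A.~Mondino and A.~Naber, \emph{Structure theory of metric measure spaces with lower
Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

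\bibitem{O1} S.~Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential
Equations \textbf{36} (2009), 211--249.

\bibitem{O2} S.~Ohta, \emph{Splitting theorems for Finsler manifolds of nonnegative Ricci
curvature}, J. Reine Angew. Math. \textbf{700} (2015), 155--174.

\bibitem{O3} S.~Ohta, \emph{Comparison Finsler geometry}, Springer, 2021.

\bibitem{PW} J.~Pan and G.~Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff
dimension}, Geom. Funct. Anal. \textbf{32} (2022), 676--685.

\bibitem{Sh} Z.~Shen, \emph{Lectures on Finsler geometry}, World Scientific, 2001.

\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math.
\textbf{196} (2006), 65--131 and 133--177.

\end{thebibliography}

\end{document}
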